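\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Fz}{\mathbb{F}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Tz}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tG}{\tilde\Gamma}

\title{Invariant Cartan subalgebras: obstructions beyond the UCT}
\author{Claude}
\date{Autonomous unpublished manuscript}
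\subjclass[2020]{Primary 46L05, 46L40; Secondary 46L55, 03E15}

\begin{document}

\begin{abstract}
Barlak and Li asked which actions of amenable groups on classifiable C*-algebras leave a Cartan subalgebra invariant. The crossed product of such an action satisfies the UCT, and for certain actions of finite cyclic groups on Kirchberg algebras they proved the converse. We show that the converse fails in general, even for finite groups and even up to cocycle conjugacy. We construct an outer action of $A_5$ on a stably finite classifiable C*-algebra which is an inductive limit of actions on subhomogeneous algebras, and none of whose cocycle perturbations preserves a Cartan subalgebra.

For infinite groups, we prove that every outer action on a separable unital simple C*-algebra has arbitrarily small cocycle perturbations without any non-trivial invariant abelian subalgebra. We also show that the question admits no Borel answer: on every unital classifiable C*-algebra which absorbs a UHF algebra of infinite type, the automorphisms preserving a Cartan subalgebra form a non-Borel set.
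\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between two properties of a group action on a C*-algebra: that the crossed product satisfies the universal coefficient theorem (UCT), and that the action leaves a Cartan subalgebra invariant.

By work of Kumjian and Renault \cite{Ku,R}, a Cartan subalgebra amounts to a presentation of the ambient algebra by a twisted \'etale groupoid. Barlak and Li \cite{BL1}, building on \cite{Tu}, showed that a separable nuclear C*-algebra with a Cartan subalgebra satisfies the UCT. Call a C*-algebra \emph{classifiable} if it is separable, simple, nuclear and $\mathcal Z$-stable and satisfies the UCT. Every classifiable C*-algebra has a Cartan subalgebra \cite{Sp,CFH,Li}, and even a C*-diagonal \cite{Li,ES}. So for simple, separable, nuclear, $\mathcal Z$-stable algebras, the UCT is the only obstruction to a groupoid model. The corresponding problem for symmetries was raised in \cite[Question~1.1]{BL2}.

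\begin{question}[Barlak--Li]\label{Q}
For a countable amenable group $\Gamma$ and a classifiable C*-algebra $A$, which actions $\Gamma\curvearrowright A$ leave some Cartan subalgebra of $A$ invariant?
\end{question}

The discussion in \cite{BL2} asks this both for a given action and up to cocycle conjugacy. In either form, it is necessary that $A\rtimes\Gamma$ satisfy the UCT \cite[Proposition~3.4]{BL1}. This condition is also sufficient for outer approximately representable actions of $\Zz_n$ on unital UCT Kirchberg algebras whose crossed products absorb $M_{n^\infty}$ \cite[Theorem~1.2]{BL2}. From this, Barlak and Li deduce a reformulation of the UCT problem in terms of invariant Cartan subalgebras of $\cO_2$. Automorphism groups of Cartan pairs are studied further in \cite{Kom}.

These results suggest that the UCT, perhaps in an equivariant form, is the only obstruction in Question~\ref{Q}. We show that it is not. Our first theorem gives an obstruction for a finite group which survives every cocycle perturbation.

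\begin{theorem}\label{thm:finite}
There are a unital stably finite classifiable C*-algebra $A$ and an outer action $\alpha$ of the alternating group $A_5$ on $A$ such that
\begin{itemize}
\item[(i)] $\alpha$ is an inductive limit of actions on subhomogeneous C*-algebras; in particular, the crossed product by every subgroup satisfies the UCT;
\item[(ii)] no action which is cocycle conjugate to $\alpha$ preserves a Cartan subalgebra.
\end{itemize}
\end{theorem}

The same obstruction yields an outer product type action of $A_5$ on the CAR algebra which has no invariant Cartan subalgebra (Example~\ref{ex:CAR}). It depends on the action becoming inner in a tracial von Neumann completion. For strongly outer product type actions it disappears (Proposition~\ref{prop:Brauer}).

For infinite groups, actions without invariant Cartan subalgebras occur in every cocycle conjugacy class of outer actions. Given $\alpha\colon\Gamma\curvearrowright A$, let $\cC_\alpha\subseteq U(A)^\Gamma$ be the closure of the set of coboundaries $g\mapsto v\alpha_g(v^*)$. This is a Polish space of $\alpha$-cocycles.

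\begin{theorem}\label{thm:generic}
Let $\alpha$ be an outer action of a countably infinite group $\Gamma$ on a separable unital simple C*-algebra $A$. For all $w$ in a dense $G_\delta$ subset of $\cC_\alpha$, the only unital abelian sub-C*-algebra of $A$ which is invariant under the perturbed action $\alpha^w$ is $\Cz1$.
\end{theorem}

Neither amenability nor nuclearity is assumed here. Since cocycle perturbations do not change the crossed product, Theorem~\ref{thm:generic} shows that, for infinite $\Gamma$, no condition on the crossed products of an outer action can guarantee an invariant Cartan subalgebra. One might still hope for a criterion in terms of finer invariants. Our third theorem excludes every Borel criterion, already for $\Gamma=\Zz$.

\begin{theorem}\label{thm:Borel}
Let $p$ be a prime and $A$ a unital classifiable C*-algebra with $A\cong A\otimes M_{p^\infty}$. There is a continuous map $T\mapsto\alpha_T$ from the space of trees on $\Nz$ to $\Aut(A)$ such that the $\alpha_T$ are mutually cocycle conjugate and the following are equivalent:
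\begin{itemize}
\item[(i)] $T$ has an infinite branch;
\item[(ii)] $\alpha_T$ preserves a Cartan subalgebra;
\item[(iii)] $\alpha_T$ preserves a maximal abelian subalgebra.
\end{itemize}
Consequently, every analytic set reduces continuously to the set of automorphisms of $A$ which preserve a Cartan subalgebra, and this set is not Borel.
\end{theorem}

This applies, for instance, to $\cO_2$ and to the CAR algebra.

We stress what is not proved. The UCT problem is not decided here. Our obstructions say nothing about finite groups acting on Kirchberg algebras, and we do not treat Question~\ref{Q} for general strongly outer actions up to cocycle conjugacy.

Let us describe the proofs. For Theorem~\ref{thm:finite}, the main step is Lemma~\ref{lem:gap}. It bounds by $1/\sqrt2$ the trace of certain unitaries which implement a Cartan-preserving action of $A_5$. The starting point is the classical fact that the two-dimensional representations of the binary icosahedral group are not monomial. This fact alone would not suffice, because the groupoid of a Cartan pair may have isotropy almost everywhere. We then use an equivariant variant of the Jiang--Su construction \cite{JS}, in which a congruence forces this trace above $0.72$ for every cocycle perturbation. Theorem~\ref{thm:generic} rests on Kishimoto's pure state technique for outer automorphisms \cite{Ki81}.

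Theorem~\ref{thm:Borel} uses a many-generator version of the binary shifts of Powers and Price \cite{Pr}. That an irregular commutation pattern makes such a shift strongly non-commutative was observed by Narnhofer, St{\o}rmer and Thirring \cite{NST}. Reducing from trees to rule out a Borel criterion is a standard strategy; see \cite{FRW} for its use in ergodic theory.

The paper is organised as follows. Section~\ref{Prelim} collects the facts we use. Theorems~\ref{thm:finite}, \ref{thm:generic} and \ref{thm:Borel} are proved in Sections~\ref{Sec:fin}, \ref{Sec:gen} and \ref{Sec:Borel}, respectively.

\section{Preliminaries}\label{Prelim}

An action $\alpha$ is \emph{outer} if $\alpha_g$ is not inner for every $g\ne1$. An $\alpha$-cocycle is a family of unitaries with $w_{gh}=w_g\alpha_g(w_h)$, and $\alpha^w_g=\Ad(w_g)\circ\alpha_g$ is the perturbed action. We write $\Tr$ for the trace of a matrix and $\tr$ for the normalised trace.

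\subsection{Cartan pairs and traces}\label{ss:Cartan}

A Cartan subalgebra of a unital C*-algebra $A$ is a maximal abelian subalgebra $D$ which is the range of a faithful conditional expectation $E$ and whose normalisers generate $A$. If $A$ is separable, then by \cite{R} we have $(A,D)\cong(C^*_r(G,\Sigma),C(X))$ for a twisted second countable Hausdorff \'etale groupoid $(G,\Sigma)$ with unit space $X$. An action on $A$ which preserves $D$ is induced by an action on $(G,\Sigma)$; see the proof of \cite[Proposition~3.4]{BL1}.

For $x\in X$, let $\pi_x$ be the regular representation of $A$ on the space $H_x$ of square-summable sections over $s^{-1}(x)$. Let $\delta_x\in H_x$ be the unit vector supported at $x$. A function $f\in C(X)$ acts on $H_x$ by multiplication with $f\circ r$. So $H_x$ is the direct sum of the eigenspaces $H_x^y$ of $C(X)$, where $H_x^y$ consists of the sections supported on arrows from $x$ to $y$.

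Let $\Lambda_x$ be the isotropy group at $x$, and let $\Sigma_x^x\to\Lambda_x$ be the corresponding central extension by $\Tz$. Then $H^x_x$ is the twisted $\ell^2$-space of $\Lambda_x$. We write $L_\sigma$, $\sigma\in\Sigma^x_x$, for the left regular representation on it. The right regular representation extends to $H_x$ and commutes with $\pi_x(A)$. By the commutation theorem, its commutant on $H_x^x$ is the von Neumann algebra generated by the $L_\sigma$.

If $\tau_0$ is a tracial state on $A$, then $\mu=\tau_0|_D$ is a $G$-invariant measure, so $\tau=\tau_0\circ E$ is again a tracial state. Its GNS representation is $\int^\oplus\pi_x\,d\mu(x)$, with cyclic vector $(\delta_x)_x$. Every $m\in\pi_\tau(A)''$ is decomposable, with $m(x)\in\pi_x(A)''$ almost everywhere.

\subsection{Outer actions and irreducible representations}

We use the following two standard results.

\begin{theorem}[{Kishimoto \cite[Theorem~2.1]{Ki81}}]\label{thm:Kis}
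Let $\alpha$ be an outer action of a countable group $\Gamma$ on a separable simple C*-algebra. There is an irreducible representation $\sigma$ such that the representations $\sigma\circ\alpha_g$, $g\in\Gamma$, are pairwise inequivalent.
\end{theorem}

\begin{theorem}[{Kadison transitivity \cite[2.8.3]{Di}}]\label{thm:Kad}
Let $\sigma_1,\dots,\sigma_r$ be pairwise inequivalent irreducible representations of $A$. Let $T_i$ be a self-adjoint operator on a finite-dimensional subspace $K_i$ of the space of $\sigma_i$. Then there is a self-adjoint $a\in A$ with $\sigma_i(a)|_{K_i}=T_i$ for all $i$.
\end{theorem}

By functional calculus, if $A$ is unital, the spectrum of $a$ can be taken inside any closed interval containing the spectra of the $T_i$.

\section{Finite groups: a tracial obstruction}\label{Sec:fin}

Until Proposition~\ref{prop:Brauer}, let $\Gamma=A_5$ and $\tG=SL_2(\Fz_5)$. The group $\tG$ is perfect, and $\tG/\{\pm1\}=\Gamma$. Fix a two-dimensional irreducible unitary representation $\rho$ of $\tG$; then $\rho(-1)=-1$. We regard actions and representations of $\Gamma$ as actions and representations of $\tG$.

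\begin{lemma}\label{lem:gap}
Let $\alpha$ be an action of $\Gamma$ on a separable unital C*-algebra $A$ which preserves a Cartan subalgebra $D$ with expectation $E$. Let $\tau$ be a tracial state with $\tau=\tau\circ E$. Suppose that $u\colon\tG\to\pi_\tau(A)''$ is a unitary representation with $u_{-1}=-1$ and
\[
u_k\pi_\tau(a)u_k^*=\pi_\tau(\alpha_k(a))\qquad(a\in A,\ k\in\tG).
\]
Then $|\tau(u_h)|\le1/\sqrt2$ for every $h\in\tG$ of order $5$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{ss:Cartan}. After discarding a null set, we may assume that for every $x$ the operators $u_k(x)$ form a representation of $\tG$ in $\pi_x(A)''$ which implements $\alpha$ and sends $-1$ to $-1$. Put $c(x)=\langle u_h(x)\delta_x,\delta_x\rangle$. Then $|c|\le1$ and $\tau(u_h)=\int c\,d\mu$.

The operator $u_k(x)$ maps the eigenspace $H_x^y$ onto $H_x^{ky}$. Hence $c(x)=0$ unless $hx=x$.

Let $X_0$ be the set of points fixed by all of $\Gamma$. A proper subgroup of $A_5$ which contains an element of order $5$ has order $5$ or $10$. On the corresponding coset spaces, $h$ fixes $2$ out of $12$ points and $1$ out of $6$ points, respectively. So $h$ fixes at most one sixth of any orbit outside $X_0$. The measure $\mu$ is $\Gamma$-invariant, because $\alpha$ is inner in $\pi_\tau(A)''$. Therefore
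\[
\int_{X\setminus X_0}|c|\,d\mu\le\tfrac16\,\mu(X\setminus X_0).
\]
It now suffices to show that $|c(x)|\le1/\sqrt2$ for $x\in X_0$.

Let $x\in X_0$. Then $\Gamma$ acts on $\Lambda_x$ and $\Sigma^x_x$, and the $u_k(x)$ restrict to unitaries $U_k$ on $H^x_x$. These commute with the right regular representation, so they lie in the von Neumann algebra $N$ generated by the $L_\sigma$.

Given $\sigma\in\Sigma^x_x$, choose $n\in C_c(G,\Sigma)$, supported on a bisection through the image of $\sigma$, such that $\pi_x(n)$ restricts to $L_\sigma$ on $H^x_x$. Then $\pi_x(\alpha_k(n))$ restricts to $L_{k\sigma}$. We obtain
\begin{equation}\label{eq:cov}
U_k=L_{k\sigma}U_kL_\sigma^*\qquad(k\in\tG,\ \sigma\in\Sigma^x_x).
\end{equation}
The Fourier coefficient of $U_h$ at the unit is $c(x)$. By \eqref{eq:cov}, the coefficient at $h(\lambda)\lambda^{-1}$ also has modulus $|c(x)|$, for every $\lambda\in\Lambda_x$. The squared moduli of all coefficients add up to $1$.

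Suppose that $|c(x)|>1/\sqrt2$. Then $h(\lambda)=\lambda$ for all $\lambda$. As $\Gamma$ is simple, it acts trivially on $\Lambda_x$. Its action on $\Sigma^x_x$ is then given by a homomorphism $\Gamma\to\mathrm{Hom}(\Lambda_x,\Tz)$, which is trivial because $\Gamma$ is perfect. By \eqref{eq:cov}, all $U_k$ lie in the centre of $N$. Since $\tG$ is perfect, $U_k=1$ for all $k$. This contradicts $U_{-1}=-1$.
\end{proof}

We write $\mathbf 1^N$ for the trivial representation of $\Gamma$ of dimension $N$, and $\reg$ for the regular representation.

\begin{example}\label{ex:CAR}
Let $R_n=\mathbf 1^{2^{j_n}-60}\oplus\reg$, and consider the action
\[
\Ad\rho\otimes\bigotimes_n\Ad R_n
\]
on $M_{2^\infty}$. It is outer, because every $g\neq 1$ moves some projection in each $\End(R_n)$ to an orthogonal one. If the $j_n$ are large and grow quickly, then $\rho(k)\otimes R_1(k)\otimes\dots\otimes R_n(k)$ converges in $2$-norm to a unitary $u_k$, and $\tau(u_k)$ is as close to $\tr\rho(k)$ as we like. Some $h$ of order $5$ has $|\tr\rho(h)|=\cos(\pi/5)>0.8$. The trace $\tau$ is unique, so Lemma~\ref{lem:gap} shows that there is no invariant Cartan subalgebra.
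\end{example}

In Example~\ref{ex:CAR} there are many projections, so cocycle perturbations have a lot of room to change the numbers $\tau(u_k)$. To remove this freedom we use dimension drop algebras. For representations $P,Q$ of $\Gamma$, let $I(P,Q)$ be the algebra of continuous functions $f\colon[0,1]\to\End(\Cz^2\otimes P\otimes Q)$ with
\[
f(0)\in\End(\Cz^2\otimes P)\otimes1_Q,\qquad f(1)\in\End(\Cz^2\otimes Q)\otimes1_P.
\]
The group $\Gamma$ acts pointwise by $\Ad(\rho\otimes P\otimes Q)$.

\subsection*{The inductive system}
Fix $\delta_n>0$ with $\sum_n\sqrt{\delta_n}\le1/200$. We define $A_n=I(P_n,Q_n)$ and equivariant unital embeddings $\varphi_n\colon A_n\to A_{n+1}$, starting from $P_1=Q_1=\mathbf 1$.

Given $P=P_n$ and $Q=Q_n$, put
\begin{align*}
P'&=\bigoplus_{a=0}^nP'_a,&P'_0&=\mathbf 1^N,&P'_a&=Q\otimes\reg\quad(a\ge1),\\
Q'&=\bigoplus_{b=0}^nQ'_b,&Q'_0&=\mathbf 1^{N'},&Q'_b&=P\otimes\reg\quad(b\ge1).
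\end{align*}
Here $N$ is a power of $2$ and $N'$ is a power of $3$, both so large that
\[
NN'\ge(1-\delta_n)\dim(P'\otimes Q').
\]
Set $P_{n+1}=P\otimes P'$ and $Q_{n+1}=Q\otimes Q'$.

Let $s_0=0$, $s'_0=1$, and $s_a=s'_a=a/(n+1)$ for $1\le a\le n$. For $f\in A_n$ define
\[
\psi(f)(t)=\bigoplus_{a,b}f\big((1-t)s_a+ts'_b\big)\otimes1_{P'_a\otimes Q'_b}.
\]
Let $z_0$ be the unitary on $\Cz^2\otimes P\otimes Q\otimes P'\otimes Q'$ which is the identity on the summand $a=0$, and which exchanges $Q$ with the copy of $Q$ in $P'_a$ on each summand $a\ge1$. Then $z_0\psi(f)(0)z_0^*$ acts trivially on $Q\otimes Q'$. Define $z_1$ in the same way, exchanging $P$ with the copy of $P$ in $Q'_b$ for $b\ge1$. Then $z_1\psi(f)(1)z_1^*$ acts trivially on $P\otimes P'$.

Both unitaries commute with $\tG$. The commutant of a finite-dimensional representation has a connected unitary group, so they are joined by a path $(z_t)$ of unitaries commuting with $\tG$. Put
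\[
\varphi_n(f)(t)=z_t\psi(f)(t)z_t^*.
\]
This is an equivariant unital homomorphism. It is injective because the path for $a=b=0$ is the identity of $[0,1]$. Let $(A,\alpha)$ be the inductive limit.

The character of $\reg$ vanishes away from $1$, and its dimension is $60$. So there are a power $N_n$ of $2$ and a power $N'_n$ of $3$ such that, for $g\ne1$,
\begin{gather}
\Tr P_n(g)=N_n,\qquad\Tr Q_n(g)=N_n',\label{eq:char}\\
\dim P_n\equiv N_n,\qquad\dim Q_n\equiv N'_n\pmod5,\label{eq:cong}\\
1-\sum_i\delta_i\le\frac{N_nN'_n}{\dim P_n\dim Q_n}\le\min\Big\{\frac{N_n}{\dim P_n},\frac{N'_n}{\dim Q_n}\Big\},\label{eq:ratio}
\end{gather}
and both fractions in the minimum are at most $1$.

\begin{lemma}\label{lem:class}
The algebra $A$ is unital, stably finite and classifiable, and $\alpha$ is outer.
\end{lemma}

\begin{proof}
A non-zero $f\in A_n$ is non-zero on some interval. Because of the paths with $a=b=0$, so is its image in every $A_m$, on the same interval. For large $m$, this interval contains a point $a/(m+1)$ with $1\le a\le m$. The path with $b=a$ is constant at this point, so the image of $f$ in $A_{m+1}$ vanishes nowhere and is therefore full. Hence $A$ is simple.

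The algebra $A$ is infinite-dimensional, and it is an inductive limit of dimension drop algebras. So it is nuclear and stably finite, satisfies the UCT, and has finite decomposition rank. By \cite{Wi} it is $\mathcal Z$-stable.

Let $g\ne1$. The representation $P'_1\otimes Q'_0$ is a multiple of $\reg$, so it has a rank one projection $e$ which is orthogonal to its $g$-translate. The element
\[
x_n(t)=\sin(\pi t)\,z_t(1\otimes e)z_t^*
\]
of $A_{n+1}$ commutes with $\varphi_n(A_n)$ and satisfies $\|\alpha_g(x_n)-x_n\|=1$. Thus $(x_n)$ is a central sequence which is moved by $\alpha_g$, and $\alpha_g$ is not inner.
\end{proof}

For $k\in\tG$, define a Borel function $U_n(k)$ on $[0,1]$ by
\[
U_n(k)(t)=\begin{cases}
\rho(k)\otimes P_n(k)\otimes1&\text{if }t=0,\\
\rho(k)\otimes P_n(k)\otimes Q_n(k)&\text{if }0<t<1,\\
\rho(k)\otimes1\otimes Q_n(k)&\text{if }t=1.
\end{cases}
\]
It satisfies the boundary conditions of $A_n$, so it defines an element of $A_n^{**}$. The map $k\mapsto U_n(k)$ is a representation which implements $\alpha$ on $A_n$. For a tracial state $\tau$ on $A$, we use the same symbol for the image of $U_n(k)$ in $\pi_\tau(A)''$.

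\begin{lemma}\label{lem:inner}
For every tracial state $\tau$ on $A$, there is a unitary representation $u\colon\tG\to\pi_\tau(A)''$ which implements $\alpha$, with $u_{-1}=-1$ and $\|u_k-U_n(k)\|_{2,\tau}\le1/100$ for all $k$ and $n$.
\end{lemma}

\begin{proof}
The formula for $\varphi_n$ also describes its normal extension on bounded Borel functions. We compare the unitaries $\varphi_n(U_n(k))(t)$ and $U_{n+1}(k)(t)$.

For $0<t<1$, they agree on the image under $z_t$ of the summand $a=b=0$, because $z_t$ commutes with $U_{n+1}(k)(t)$. For $t=0$, they agree on the summand $a=0$. For $t=1$, they agree on the summand $b=0$. In each case, this subspace has relative dimension at least $1-\delta_n$.

The restriction of $\tau$ to $A_{n+1}$ is an integral of the normalised traces of the fibres. Hence
\[
\|U_{n+1}(k)-U_n(k)\|_{2,\tau}\le2\sqrt{\delta_n}.
\]
The limits $u_k=\lim_nU_n(k)$ have the required properties.
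\end{proof}

The next lemma shows that cocycles cannot make the traces of these unitaries small.

\begin{lemma}\label{lem:rigid}
Let $w$ be an $\alpha$-cocycle, $\tau$ a tracial state on $A$, and $u$ as in Lemma~\ref{lem:inner}. Then $|\tau(w_ku_k)|>0.72$ for some $k\in\tG$ of order $5$.
\end{lemma}

\begin{proof}
Fix $h\in\tG$ of order $5$. We first approximate the restriction of $w$ to $\langle h\rangle$ by a cocycle in some $A_n$. Choose a unitary $v'\in A_n$ very close to $w_h$, and let $t_h$ be the canonical unitary in $A_n\rtimes\langle h\rangle$. Then $c=(v't_h)^5$ lies in $A_n$, is close to $1$, and commutes with $v't_h$. So $v=c^{-1/5}v'$ satisfies $(vt_h)^5=1$. Put
\[
v_j=v\alpha_h(v)\cdots\alpha_h^{j-1}(v).
\]
We may assume that $\|v_j-w_{h^j}\|\le1/100$ for $1\le j\le4$.

Consider the continuous path of unitaries
\[
W(t)=v(t)\,(\rho\otimes P_n\otimes Q_n)(h),\qquad 0\le t\le1.
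\]
It satisfies $W(t)^5=1$. Thus $\chi=\Tr W(t)$ does not depend on $t$ and lies in $\Zz[\zeta]$, where $\zeta=e^{2\pi i/5}$.

By the boundary conditions, $W(0)=W_0\otimes Q_n(h)$ and $W(1)=W_1\otimes P_n(h)$, where $W_0^5=1$ and $W_1^5=1$. By \eqref{eq:char},
\[
\chi=N'_n\Tr W_0=N_n\Tr W_1.
\]
Since $N_n$ and $N_n'$ are coprime, $y=\chi/(N_nN_n')$ lies in $\Zz[\zeta]$. Modulo $1-\zeta$, the trace $\chi$ is congruent to the size $2\dim P_n\dim Q_n$ of the matrix $W(t)$. As $N_nN_n'$ is prime to $5$, \eqref{eq:cong} gives
\[
y\equiv2\pmod{1-\zeta}.
\]

Let $y_j=\Tr(W(t)^j)/(N_nN_n')$ for $1\le j\le4$. These are the Galois conjugates of $y$. The number $r=y\bar y$ is an algebraic integer in $\mathbb Q(\sqrt5)$. Its conjugates are the numbers $|y_j|^2\ge0$, and $r\equiv4$ modulo $1-\zeta$. If $r$ is rational, then $r\equiv4$ modulo $5$, so $r\ge4$. Otherwise its two conjugates differ by a non-zero integer multiple of $\sqrt5$. In both cases there is a $j$ with
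\[
|y_j|/2\ge5^{1/4}/2>0.747.
\]

The normalised trace of $(v_jU_n(h^j))(t)$ equals $y_j/2$ multiplied by
\[
\frac{N_n}{\dim P_n},\qquad\frac{N_nN'_n}{\dim P_n\dim Q_n},\qquad\frac{N'_n}{\dim Q_n}
\]
for $t=0$, $0<t<1$ and $t=1$, respectively. By \eqref{eq:ratio}, these factors lie in $[0.999,1]$. Hence $|\tau(v_jU_n(h^j))|>0.746$. Replacing $v_j$ by $w_{h^j}$ and $U_n(h^j)$ by $u_{h^j}$ changes the trace by at most $2/100$. So $k=h^j$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $(A,\alpha)$ be as above. By Lemma~\ref{lem:class}, $A$ is classifiable and $\alpha$ is outer. The crossed product by any subgroup is an inductive limit of subhomogeneous algebras, which gives (i).

For (ii), suppose that $\alpha^w$ preserves a Cartan subalgebra with expectation $E$, for some cocycle $w$. As $A$ has tracial states, it has one with $\tau=\tau\circ E$, by \S\ref{ss:Cartan}. Let $u$ be as in Lemma~\ref{lem:inner}. By the cocycle identity, $k\mapsto w_ku_k$ is a unitary representation of $\tG$. It implements $\alpha^w$ and sends $-1$ to $-1$. Since $0.72>1/\sqrt2$, Lemmas~\ref{lem:gap} and \ref{lem:rigid} contradict each other.
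\end{proof}

We close this section by showing that weak innerness is essential in Example~\ref{ex:CAR}. A representation is \emph{monomial} if the group permutes the lines spanned by the vectors of some orthonormal basis. Equivalently, it is a direct sum of representations induced from one-dimensional representations of subgroups.

\begin{proposition}\label{prop:Brauer}
Let $\Gamma$ be any finite group, and let $\alpha=\bigotimes_n\Ad\rho_n$ be the action on a UHF algebra given by unitary representations $\rho_n$ of $\Gamma$. Suppose that no $\alpha_g$, $g\ne1$, becomes inner in the tracial von Neumann completion. Then $\alpha$ preserves a Cartan subalgebra.
\end{proposition}

\begin{proof}
By Brauer's theorem \cite[Chapter~10]{Se}, every character is an integer combination of characters $\Ind_H^\Gamma\lambda$, with $H$ nilpotent and $\lambda$ one-dimensional. The character
\[
\reg-\Ind_H^\Gamma\lambda=\Ind_H^\Gamma(\reg_H-\lambda)
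\]
is monomial, because all representations of nilpotent groups are. So there is an integer $K$ such that $K\reg\pm\chi$ is monomial for every irreducible $\chi$.

Let $W$ be a representation with $|\tr W(g)|\le c$ for all $g\ne1$. Put $k=\lfloor\dim W/|\Gamma|\rfloor$. Then $W=k\,\reg+\sum_\chi e_\chi\chi$, with integers $|e_\chi|\le\chi(1)(c\dim W+1)$. If $c$ is small and $\dim W$ is large, then $K\sum_\chi|e_\chi|\le k$, and hence $W$ is monomial.

For $g\ne1$ and every $m$, we have $\prod_{n\ge m}|\tr\rho_n(g)|=0$. Otherwise, suitable scalar multiples of the unitaries $\rho_1(g)\otimes\dots\otimes\rho_n(g)$ would converge in $2$-norm to a unitary implementing $\alpha_g$. We can therefore group the $\rho_n$ into finite consecutive blocks whose tensor products are monomial. The tensor product of the corresponding diagonal subalgebras is an invariant Cartan subalgebra.
\end{proof}

\section{Infinite groups: generic cocycle perturbations}\label{Sec:gen}

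In this section, $A$, $\Gamma$ and $\alpha$ are as in Theorem~\ref{thm:generic}. For self-adjoint $a\in A$, let $\Delta(a)$ be the diameter of its spectrum.

\begin{lemma}\label{lem:perturb}
Let $a\in A\setminus\Cz1$ be self-adjoint, let $S\subseteq\Gamma$ be finite, and let $\varepsilon>0$. There are a unitary $v\in A$ and $g\in\Gamma$ such that $\|\alpha_s(v)-v\|<\varepsilon$ for all $s\in S$, and such that $b=v^*av$ satisfies
\[
\|[\alpha_g(b),b]\|>\Delta(a)^2/4.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the word length with respect to $S\cup S^{-1}$, with value $\infty$ outside the subgroup generated by $S$. Put $\eta=\varepsilon/5$ and $\phi(h)=\max\{0,1-\eta\ell(h)\}$. Then $\phi$ has finite support $F$, we have $\phi(1)=1$, and $|\phi(s^{-1}h)-\phi(h)|\le\eta$ for $s\in S$ and $h\in\Gamma$.

Since $\Gamma$ is infinite, we can choose $g$ with $1\notin gF$. Put $F_1=F\cup SF$. Let $\Omega\subseteq\Gamma\setminus\{1\}$ be a finite symmetric set which contains all non-trivial elements of $F_1^{-1}F_1$ and of $gF$.

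Let $\sigma$ be as in Theorem~\ref{thm:Kis}. It is faithful, since $A$ is simple. Let $\lambda_+$ and $\lambda_-$ be the largest and the smallest point in the spectrum of $a$, and let $\delta>0$ be small. Choose orthonormal pairs $\xi_\pm$ and $\eta_\pm$ with
\[
\|\sigma(a)\xi_\pm-\lambda_\pm\xi_\pm\|<\delta,\qquad\|\sigma(\alpha_g(a))\eta_\pm-\lambda_\pm\eta_\pm\|<\delta.
\]
Let $K$ be the span of these four vectors, and put $\zeta_\pm=(\eta_+\pm\eta_-)/\sqrt2$. There is a self-adjoint operator $T$ on $K$ with $\|T\|\le4$ and $e^{iT}\zeta_\pm=\xi_\pm$.

By Theorem~\ref{thm:Kad}, there are self-adjoint $k_0,c\in A$, with $\|k_0\|\le4$ and $0\le c\le1$, such that
\[
\sigma(k_0)|_K=T,\qquad\sigma(c)|_K=1,\qquad\sigma(\alpha_h(c))|_K=0\quad(h\in\Omega).
\]
For $h\in\Omega$, let $c_h=(c-\alpha_h(c))_+$. This is a positive contraction which acts as the identity on $K$. It is orthogonal to $\alpha_h(c_{h^{-1}})=(\alpha_h(c)-c)_+$.

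Let $d$ be the average of the $c_h$, and put $e_m=d^m$. Since $1-c_h\le|\Omega|(1-d)$, we have
\[
\|e_m(1-c_h)\|^2\le|\Omega|\,\|d^{2m}(1-d)\|\longrightarrow0\qquad(m\to\infty).
\]
It follows that
\begin{equation}\label{eq:orth}
\|e_m\alpha_h(e_m)\|\longrightarrow0\qquad(h\in\Omega).
\end{equation}
Each $e_m$ acts as the identity on $K$. So \eqref{eq:orth} also shows that $\sigma(\alpha_h(e_m))\xi\to0$ for $\xi\in K$ and $h\in\Omega$.

Now define
\[
k_m=e_mk_0e_m,\qquad x_m=\sum_{h\in F}\phi(h)\alpha_h(k_m),\qquad v_m=e^{ix_m}.
\]
By \eqref{eq:orth}, the elements $\alpha_h(k_m)$, $h\in F_1$, are asymptotically orthogonal. For $s\in S$ we have
\[
\alpha_s(x_m)-x_m=\sum_{h\in F_1}\big(\phi(s^{-1}h)-\phi(h)\big)\alpha_h(k_m).
\]
Therefore
\[
\limsup_m\|\alpha_s(v_m)-v_m\|\le\limsup_m\|\alpha_s(x_m)-x_m\|\le4\eta<\varepsilon.
\]

For $\xi\in K$, we have $\sigma(x_m)\xi\to T\xi$. Since $gF\subseteq\Omega$, we also have $\sigma(\alpha_g(x_m))\xi\to0$. The sequence $(x_m)$ is bounded, so
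\[
\sigma(v_m)\xi\to e^{iT}\xi,\qquad\sigma(\alpha_g(v_m))\xi\to\xi.
\]
Put $b=v_m^*av_m$. For large $m$, we obtain
\[
\|\sigma(b)\zeta_\pm-\lambda_\pm\zeta_\pm\|<2\delta,\qquad\|\sigma(\alpha_g(b))\eta_\pm-\lambda_\pm\eta_\pm\|<2\delta.
\]
On the plane spanned by $\eta_\pm$, consider the two operators with eigenvalues $\lambda_\pm$ and eigenvectors $\zeta_\pm$ and $\eta_\pm$, respectively. Their commutator has norm $\Delta(a)^2/2$. So $v=v_m$ works if $\delta$ is small and $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For self-adjoint $a\in A\setminus\Cz1$, consider the open set
\[
\mathcal U_a=\big\{w\in\cC_\alpha:\|[\alpha^w_g(a),a]\|>\Delta(a)^2/4\text{ for some }g\in\Gamma\big\}.
\]
We claim that it is dense. Let $z\in A$ be a unitary, and apply Lemma~\ref{lem:perturb} to $z^*az$, a finite set $S$ and $\varepsilon>0$. This gives a unitary $v$. On $S$, the coboundary $w_h=zv\,\alpha_h(zv)^*$ is within $\varepsilon$ of $h\mapsto z\alpha_h(z)^*$. Moreover,
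\[
\alpha^w_g=\Ad(zv)\circ\alpha_g\circ\Ad(zv)^{-1},
\]
so $w\in\mathcal U_a$. This proves the claim.

Let $a$ range over a countable dense set of non-scalar self-adjoint elements. By Baire's theorem, the intersection of the sets $\mathcal U_a$ is a dense $G_\delta$. For $w$ in this intersection, continuity gives
\[
\sup_{g\in\Gamma}\|[\alpha^w_g(a),a]\|\ge\Delta(a)^2/4
\]
for \emph{every} self-adjoint $a\in A$. Hence every self-adjoint element of an $\alpha^w$-invariant abelian subalgebra is a scalar.
\end{proof}

\section{Invariant Cartan subalgebras and trees}\label{Sec:Borel}

A \emph{tree} is a subset of $\Nz^{<\Nz}$ which is closed under initial segments. The trees form a compact metrizable space. Those with an infinite branch form a complete analytic, and in particular non-Borel, subset \cite[27.1]{Ke}.

By a \emph{node} we mean a non-empty element of $\Nz^{<\Nz}$. Given a tree $T$, call two nodes $s,t$ \emph{linked} if they are incomparable, or if $s=t\notin T$. Thus a set of nodes contains no linked pair if and only if it is a chain in $T$.

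\subsection*{The automorphisms}
Fix a prime $p$, and put $\zeta=e^{2\pi i/p}$. Let $V$ be the $\Fz_p$-vector space with basis $e_{s,m}$, where $s$ is a node and $m\in\Zz$. Let $S$ be the shift $e_{s,m}\mapsto e_{s,m+1}$. A node $s$ \emph{occurs} in $v\in V$ if some $e_{s,m}$ has a non-zero coefficient in $v$. Two vectors are \emph{linked} if some node occurring in the first is linked to some node occurring in the second.

Choose $b_{s,t}(n)\in\Fz_p$, for all ordered pairs of nodes and all $n\ge1$, with the following property. For every non-zero finitely supported family $c_{s,t,k}\in\Fz_p$, with $k\in\Zz$, the sequence
\begin{equation}\label{eq:stream}
n\longmapsto\sum_{s,t,k}c_{s,t,k}\,b_{s,t}(n+k),
\end{equation}
defined for large $n$, takes every value infinitely often. Independent uniformly distributed choices have this property almost surely. Indeed, along a sparse sequence of $n$ the sums \eqref{eq:stream} are independent and uniformly distributed, and there are only countably many families $c$.

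Let $\omega_T$ be the $S$-invariant alternating form on $V$ with $\omega_T(e_{s,m},e_{t,m})=0$ and, for $n\ge1$,
\[
\omega_T(e_{s,m},e_{t,m+n})=\begin{cases}b_{s,t}(n)&\text{if $s$ and $t$ are linked},\\0&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:form}
If $v$ and $v'$ are not linked, then $\omega_T(v,S^nv')=0$ for all $n$. If they are linked, then $\omega_T(v,S^nv')$ takes every value for infinitely many $n>0$. In particular, $\omega_T$ is non-degenerate.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, write $v=\sum_sf_s(S)e_{s,0}$ and $v'=\sum_tg_t(S)e_{t,0}$ with Laurent polynomials $f_s,g_t$. For large $n$, the value $\omega_T(v,S^nv')$ is given by \eqref{eq:stream}, where
\[
\sum_kc_{s,t,k}z^k=f_s(z^{-1})g_t(z)
\]
for linked $s,t$, and $c_{s,t,k}=0$ otherwise. This family is non-zero because $\Fz_p[z,z^{-1}]$ is a domain. The last claim follows because every node is incomparable to some other node.
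\end{proof}

Let $B_T$ be the universal C*-algebra generated by unitaries $u_{s,m}$ of order $p$ subject to
\[
u_{s,m}u_{t,m'}=\zeta^{\omega_T(e_{s,m},e_{t,m'})}u_{t,m'}u_{s,m}.
\]
It is a twisted group C*-algebra of $V$. For $v\in V$, let $w_v$ be the corresponding product of generators, taken in a fixed order and rescaled so that $w_v^p=1$. Then $w_vw_{v'}\in\Tz w_{v+v'}$ and $w_vw_{v'}=\zeta^{\omega_T(v,v')}w_{v'}w_v$. The $w_v$ are orthonormal for the canonical trace $\tr$. Let $\beta_T$ be the automorphism $u_{s,m}\mapsto u_{s,m+1}$, so that $\beta_T(w_v)\in\Tz w_{Sv}$.

Since $\omega_T$ is non-degenerate, the symplectic Gram--Schmidt procedure produces a symplectic basis of $V$. We apply it to a fixed enumeration of $V$, always making the first possible choice. The unitaries attached to this basis give an isomorphism $B_T\cong M_{p^\infty}$. Each step of the procedure uses finitely many values of $\omega_T$, and each value depends on whether finitely many nodes belong to $T$. Hence, under these isomorphisms, $T\mapsto\beta_T$ is a continuous map into $\Aut(M_{p^\infty})$.

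\begin{lemma}\label{lem:branch}
Let $A$ be a separable unital C*-algebra with a Cartan subalgebra. If $T$ has an infinite branch, then $\id\otimes\beta_T$ preserves a Cartan subalgebra of $A\otimes B_T$.
\end{lemma}

\begin{proof}
Let $W\subseteq V$ be spanned by the $e_{s,m}$ with $s$ on a fixed infinite branch. Then $W$ is $S$-invariant and $\omega_T$ vanishes on it. So $C=C^*(w_v:v\in W)$ is abelian and $\beta_T$-invariant. It is normalised by every $w_v$, and it is the range of a trace-preserving, hence faithful, conditional expectation.

If $v\notin W$, then some node which is not on the branch occurs in $v$. This node is incomparable to the node of the same length on the branch. By Lemma~\ref{lem:form}, there is $v'\in W$ with $\omega_T(v,v')\ne0$. Thus the $w_v$-coefficient of any element commuting with $C$ vanishes, and $C$ is maximal abelian.

So $C$ is a Cartan subalgebra of $B_T$. Its tensor product with a Cartan subalgebra of $A$ is an invariant Cartan subalgebra of $A\otimes B_T$; see \cite[\S5]{BL1}.
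\end{proof}

\begin{lemma}\label{lem:nobranch}
Let $A$ be any unital C*-algebra. If $\id\otimes\beta_T$ preserves a maximal abelian subalgebra $D\subseteq A\otimes B_T$, then $T$ has an infinite branch.
\end{lemma}

\begin{proof}
Write $\alpha=\id\otimes\beta_T$. For $a\in A\otimes B_T$ and $v\in V$, let
\[
a_v=(\id\otimes\tr)\big(a(1\otimes w_v^*)\big)\in A.
\]
The map $a\mapsto a_v$ is contractive. For a finite subspace $V_0\subseteq V$, the sum $\sum_{v\in V_0}a_v\otimes w_v$ is the image of $a$ under a conditional expectation. These sums converge to $a$ in norm as $V_0$ increases to $V$.

Fix $v,v'\in V$. Suppose first that $a$ and $b$ have only finitely many non-zero coefficients. Consider the equation $y+S^ny'=v+S^nv'$, with $y$ and $y'$ in fixed finite subsets of $V$. For large $n$ it forces $y=v$ and $y'=v'$, since $y-v$ and $S^n(v'-y')$ then involve disjoint sets of basis vectors. So the coefficient of $[a,\alpha^n(b)]$ at $v+S^nv'$ is a unimodular multiple of
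\[
\zeta^{\omega_T(v,S^nv')}a_vb_{v'}-b_{v'}a_v.
\]
For $a,b\in D$, all the commutators $[a,\alpha^n(b)]$ vanish. By approximation, we obtain
\[
\lim_{n\to\infty}\big\|\zeta^{\omega_T(v,S^nv')}a_vb_{v'}-b_{v'}a_v\big\|=0\qquad(a,b\in D).
\]
Lemma~\ref{lem:form} now gives, for all $a,b\in D$,
\begin{equation}\label{eq:coeff}
a_vb_{v'}=b_{v'}a_v,\qquad\text{and}\qquad a_vb_{v'}=0\ \text{ if $v$ and $v'$ are linked}.
\end{equation}
Moreover, $a_v^*\in\Tz\,(a^*)_{-v}$. So the coefficients of the elements of $D$ generate a unital commutative C*-algebra $C(Y)\subseteq A$.

For $y\in Y$, let $c(y)$ be the set of nodes which occur in some $v$ with $a_v(y)\ne0$ for some $a\in D$. By \eqref{eq:coeff}, $c(y)$ contains no linked pair, so it is a chain in $T$.

Suppose that $T$ has no infinite branch. Then every $c(y)$ is finite. Hence $Y$ is covered by the countably many closed sets
\[
Y_s=\{y\in Y:\text{every node in $c(y)$ is an initial segment of $s$}\},
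\]
where $s$ runs through the nodes. By Baire's theorem, some $Y_s$ contains the support of a non-zero function $f\in C(Y)$.

Let $t$ be a node which properly extends $s$. We claim that $f\otimes u_{t,0}$ commutes with $D$. Let $a\in D$ and $v\in V$. If some node occurring in $v$ is not an initial segment of $s$, then $fa_v=a_vf=0$. Otherwise $v$ is not linked to $e_{t,0}$, so $w_v$ commutes with $u_{t,0}$, while $a_v$ commutes with $f$. This proves the claim.

As $D$ is maximal abelian, $f\otimes u_{t,0}\in D$. Then $t\in c(y)$ whenever $f(y)\ne0$. This contradicts $y\in Y_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Borel}]
Fix an isomorphism $A\cong A\otimes M_{p^\infty}$, and let $\alpha_T$ correspond to $\id\otimes\beta_T$. This depends continuously on $T$. The algebra $A$ has a Cartan subalgebra \cite{Li}. So (i) implies (ii) by Lemma~\ref{lem:branch}. Clearly (ii) implies (iii), and (iii) implies (i) by Lemma~\ref{lem:nobranch}. The final assertion follows because the trees with an infinite branch form a complete analytic set.

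It remains to check cocycle conjugacy. For $n\ne0$, all orbits of $S^n$ on $V\setminus\{0\}$ are infinite. Hence $\beta_T^n$ fixes only the scalars in the tracial von Neumann completion of $B_T$, and so it is not inner there. By Kishimoto's theorems \cite{Ki95,Ki96}, an automorphism of a UHF algebra none of whose non-zero powers is inner in the tracial completion has the Rokhlin property, and any two such automorphisms are cocycle conjugate. Thus the $\beta_T$ are mutually cocycle conjugate, and so are the $\alpha_T$.
\end{proof}

\end{document}
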